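\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\MM}{\underline{\mathrm{M}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title[The Beilinson and Bloch conjectures]
{A short proof that the Beilinson conjecture implies the Bloch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

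\begin{abstract}
We give a short proof of Asakura's theorem that the Beilinson conjecture on
codimension two cycles over $\Qb$ implies the Bloch conjecture for complex
surfaces with $p_g=0$. The proof uses no mixed Hodge modules, no filtration on
Chow groups, and no Abel-Jacobi map of an open variety. We also reprove his
theorem on a zero-cycle with vanishing Mumford invariant and non-vanishing
higher Abel-Jacobi invariant, and remove its assumption on the N\'eron-Severi
group.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{A1} and \cite{A2}, M.~Asakura introduced the category $\MM(\C)$ of
arithmetic Hodge structures, and higher Abel-Jacobi maps with values in its
extension groups. The paper \cite{A2} contains two main theorems on algebraic
cycles. Our purpose is to give simpler proofs of both.

Let $X$ be a nonsingular projective surface over $\C$, and let $T(X)$ be the
kernel of the Albanese map on $\CH_0(X)_{\deg=0}$. Mumford \cite{Mum} showed
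that $T(X)\neq0$ when $p_g>0$. Bloch proposed the converse.

\begin{conj}[\cite{Bl} Lecture 1]\label{Bloch}
If $p_g(X)=0$, then $T(X)=0$.
\end{conj}

The first theorem is the following.

\begin{thm}[Theorem~\ref{main}, cf.\ \cite{A2} Theorem 1.2]\label{mainintro}
Suppose that the Abel-Jacobi map on $\CH^2(Y)_{\hom}$ is injective modulo
torsion for every nonsingular projective variety $Y$ over $\Qb$. Then
Conjecture~$\ref{Bloch}$ holds for every complex surface with $p_g=0$.
\end{thm}

Asakura assumed in addition that the Abel-Jacobi kernel of $Y_\C$ is stable
under $\mathrm{Aut}(\C/\Qb)$. M.~Saito showed that this is unnecessary
(\cite{Sa} Theorem 0.4). Both authors spread a cycle out over an open variety
defined over $\Qb$, prove that the injectivity of the Abel-Jacobi map passes
from projective to open varieties, and conclude by means of a filtration on
Chow groups built from mixed Hodge modules. On the way they obtain the
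injectivity of their cycle map in codimension two, which we neither use nor
reprove. Related filtrations are studied in \cite{Le} and \cite{GG}.

We avoid the passage to open varieties by compactifying a correspondence as
well as the cycle. If $p_g=0$, some homologically trivial correspondence acts
as the identity on $T(X)$. A power of it extends to a homologically trivial
correspondence $\Phi$ on a projective model of $X$ over $\Qb$. Applying $\Phi$
once kills the cohomology class of a cycle, and applying it again kills the
Abel-Jacobi class. Thus $\Phi^2$ acts as zero, and $T(X)=0$.

The ingredients are known. The method of spreading out a correspondence and
making it homologically trivial on a compactification is Voisin's (\cite{V1},
\cite{V2}). She applies it to special families, for instance those whose fiber
square is rationally connected, and Lemma~\ref{ext} below is a lemma of
\cite{V1}. The correspondence on $X$ goes back to Bloch \cite{Bl} and Murre
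\cite{Mur}. The principle that a fiberwise homologically trivial correspondence
has a power which is homologically trivial on the total space appears, in an
$\ell$-adic form, in Diaz (\cite{Di} Theorem 0.1). Our contribution is to
combine them so that the Beilinson conjecture applies directly. All three are
proved below.

Unconditional proofs of Conjecture~\ref{Bloch} have been announced in preprints
of Guletski\u{\i} \cite{Gu} and OpenAI \cite{OA}, the latter by virtual
localization on Quot schemes and the classification of surfaces. We make no use
of them.

The second theorem concerns the higher Abel-Jacobi map $\rho^2_X$ and the
Mumford invariant $\xi^2_X$.

\begin{thm}[Theorem~\ref{curve}, cf.\ \cite{A2} Theorem 1.3]\label{curveintro}
Let $C$ be a nonsingular projective curve of genus $g\geq2$ over $\Qb$, and let
$O\in C(\Qb)$ be such that $K_C-(2g-2)O$ is not torsion. For
$P\in C(\C)\setminus C(\Qb)$, the cycle $z=(P-O)\times(P-O)$ on
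$X=C_\C\times C_\C$ satisfies $\xi^2_X(z)=0$ and $\rho^2_X(z)\neq0$.
\end{thm}

In \cite{A2} this is stated under the assumption
$\operatorname{rank}\mathrm{NS}(C\times C)=3$, and a $p$-adic construction of
Mochizuki provides such curves. We keep Asakura's idea of using the modified
diagonal cycle, and replace the assumption by a remark on Hodge types. For
non-vanishing results on products of cycles defined over independent fields,
see \cite{RS} and \cite{Ke}.

The paper is arranged as follows. In \S2 and \S3 we recall the usual and the
higher Abel-Jacobi maps. Theorem~\ref{curveintro} is proved in \S4, and
Theorem~\ref{mainintro} in \S5. From \S\S2--4, the last section uses only the
classical formula \eqref{funct}, so it can be read first.

\medskip
\noindent{\bf Notation and Conventions}
\begin{enumerate}
\item We regard $\Qb$ as a subfield of $\C$. Varieties are irreducible and
quasi-projective, over $\Qb$ or $\C$.
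\item Chow groups have rational coefficients. This does not affect
Conjecture~\ref{Bloch}, because the integral Albanese kernel is torsion free
by Roitman's theorem \cite{Ro}.
\item $H^i(Y)$ means $H^i(Y(\C),\Q)$. For $Y$ nonsingular, projective or not,
$\CH^r(Y)_{\hom}$ is the kernel of the cycle map $\CH^r(Y)\to H^{2r}(Y)$.
\item $\MHS$ is the category of graded polarizable mixed $\Q$-Hodge structures.
Its pure objects are semisimple.
\end{enumerate}

\section{The Abel-Jacobi map and extensions of Hodge structures}
For a nonsingular projective variety $Y$, Griffiths' Abel-Jacobi map modulo
torsion is
$$
\rho:\CH^r(Y)_{\hom}\lra J^r(Y)=H^{2r-1}(Y)_\C/(F^r+H^{2r-1}(Y)).
$$
It is compatible with correspondences (\cite{EV} \S7). That is, if $\gamma$ is
a correspondence between nonsingular projective varieties and $\alpha$ is
homologically trivial, then
\begin{equation}\label{funct}
\rho(\gamma_*\alpha)=[\gamma]_*\,\rho(\alpha),
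\end{equation}
where $[\gamma]_*$ is induced by the action of $\gamma$ on cohomology.

For $V\in\MHS$ put $J(V)=\Ext^1_{\MHS}(\Q(0),V(2))$. If $V$ is pure of weight
$3$, then $V_\C=F^2\oplus V_\R$, and Carlson's formula \cite{Ca} gives
functorial isomorphisms
\begin{equation}\label{carl}
J(V)\simeq V_\C/(F^2+V)\simeq V\ot_\Q(\R/\Q).
\end{equation}
In particular $J^2(Y)=J(H^3(Y))$. In this form the Abel-Jacobi map
$\CH^2(U)_{\hom}\to J(H^3(U))$ is defined for every nonsingular variety $U$, and
it commutes with pull-back (\cite{Ja} \S9, \cite{Sa} 1.3).

\section{Higher Abel-Jacobi maps: review of \cite{A2} and \cite{Sa}}
We recall the definitions of $\rho^2_X$ and $\xi^2_X$ when $X=Y_\C$ for a
nonsingular projective surface $Y$ over $\Qb$ (\cite{A2} \S3; \cite{Sa} 1.3 and
\S3). Let $R$ run over the smooth finitely generated $\Qb$-subalgebras of $\C$,
and put $S=\Spec R$. The theory of mixed Hodge modules provides cycle maps
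$$
c_S:\CH^2(S\times Y)\lra E(S):=\Ext^4_{\MHM(S\times Y)}(\Q(0),\Q(2)),
$$
and a Leray filtration $E(S)=F^0\supset\dots\supset F^5=0$ with
$$
\Gr^\nu_FE(S)=\Ext^\nu_{\MHM(S)}(\Q_S(0),H^{4-\nu}(Y)\ot\Q_S(2)).
$$
These are compatible with enlarging $R$. They are also compatible with the
action of correspondences in $\CH^2(Y\times Y)$, which act on $\Gr^\nu_F$
through $H^{4-\nu}(Y)$. The class $c_S$ refines the classical invariants: if
$c_S(Z)=0$, then $Z$ is homologically trivial and $\rho(Z)=0$ in
$J(H^3(S\times Y))$.

In the limit over $R$ one gets $c_X:\CH^2(X)\to E:=\varinjlim E(S)$. For a cycle
$z$ with $c_X(z)\in F^2E$, the {\it higher Abel-Jacobi invariant} $\rho^2_X(z)$
is the image of $c_X(z)$ in
$$
\Gr^2_FE=\Ext^2_{\MM(\C)}(\Q(0),H^2(X)(2)).
$$
Finally, there are maps, natural in $R$, from $\Gr^2_FE(S)$ to the middle
cohomology of
\begin{equation}\label{mum}
F^1H^2_{\mathrm{dR}}(Y)\ot\Omega^1_{R/\Qb}\lra
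H^2_{\mathrm{dR}}(Y)\ot\Omega^2_{R/\Qb}\lra
H^2_{\mathrm{dR}}(Y)\ot\Omega^3_{R/\Qb}.
\end{equation}
The limit of these cohomology groups is $\Xi^{0,2}_X(2)$, and the
{\it Mumford invariant} $\xi^2_X(z)$ is the image of $\rho^2_X(z)$ in it.

\section{The higher Abel-Jacobi invariant of $(P-O)\times(P-O)$}
\subsection{}
Let $C$ be any nonsingular projective curve of genus $g\geq2$ over $\Qb$. Put
$Y=C\times C$, $X=Y_\C$ and $H=H^1(C)$.

\begin{thm}\label{curve}
Let $O\in C(\Qb)$ satisfy $K_C\neq(2g-2)O$ in $\CH^1(C)$, and let
$P\in C(\C)\setminus C(\Qb)$. Then $z=(P,P)-(P,O)-(O,P)+(O,O)\in T(X)$ satisfies
$$
\xi^2_X(z)=0\ \text{ in }\ \Xi^{0,2}_X(2),\qquad
\rho^2_X(z)\neq0\ \text{ in }\ \Ext^2_{\MM(\C)}(\Q(0),H^2(X)(2)).
$$
\end{thm}

\subsection{Proof of Theorem \ref{curve}}
The modified diagonal cycle of Gross and Schoen \cite{GS} is
$$
\Delta_O=\Delta_{xxx}-\Delta_{Oxx}-\Delta_{xOx}-\Delta_{xxO}
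+\Delta_{OOx}+\Delta_{OxO}+\Delta_{xOO}\in\CH^2(C^3),
$$
where $\Delta_{Oxx}=\{(O,x,x)\mid x\in C\}$, and so on. The morphism
$P:\Spec\C\to C$ factors through the generic point, and
$(P\times1_Y)^*\Delta_O=z$.

Let $r_i:C^3\to C^3$ replace the $i$-th coordinate by $O$. Then
$r_{i*}\Delta_O=0$, since one of the seven curves is contracted and the others
cancel in pairs. Also $r_i^*\Delta_O=0$. Indeed, the four curves on which $x_i$
varies meet the divisor $\{x_i=O\}$ transversally in the single point
$(O,O,O)$, with signs adding up to zero, and this divisor has trivial class on
the other three curves. Hence $\Delta_O$ is fixed by the correspondences
$$
\pi_i=1-r_{i*}-r_i^*\qquad(i=1,2,3).
$$
On cohomology, $\pi_i$ projects the $i$-th K\"unneth factor onto $H$. Therefore
$\Delta_O$ is homologically trivial, and by \eqref{funct} its Abel-Jacobi class
$a=\rho(\Delta_O)$ lies in $J(H^{\ot3})$.

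The correspondence $\pi_2\pi_3$ of $Y$ acts as zero on $\Gr^\nu_FE(S)$ for
$\nu\neq2$. So an element of $E(S)$ or $E$ fixed by it lies in $F^2$, and
vanishes if it lies in $F^3$.

First let $S$ be an affine open subset of $C$, with coordinate ring $R$ embedded
in $\C$ by $P$. Then $c_X(z)$ comes from $c_S(\Delta_O)\in F^2E(S)$. The middle
term of \eqref{mum} is zero because $\dim S=1$. Hence $\xi^2_X(z)=0$.

Next suppose that $\rho^2_X(z)=0$. Then $c_X(z)$ lies in $F^3E$, so it is zero.
Thus there are a nonsingular variety $S$ and a dominant morphism $j:S\to C$ with
$c_S((j\times1_Y)^*\Delta_O)=0$. It follows that $a$ maps to zero in the direct
summand $J(H^1(S)\ot H^{\ot2})$ of $J(H^3(S\times Y))$. This contradicts the
following lemma, whose proof will complete that of the theorem.

\begin{lem}\label{survive}
For every dominant morphism $j:S\to C$ from a nonsingular variety, the image of
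$a$ in $J(H^1(S)\ot H^{\ot2})$ is not zero.
\end{lem}

\begin{proof}
We first check that $a\neq0$, as in \cite{A2}. The correspondence
$\alpha\mapsto p_{1*}(\alpha\cdot p_{23}^*\Delta_C)$ sends the seven curves, in
the order written, to
$$
-K_C,\quad -(2g-2)O,\quad O,\quad O,\quad O,\quad O,\quad 0.
$$
So it sends $\Delta_O$ to $(2g-2)O-K_C$, whose Abel-Jacobi class is not zero by
Abel's theorem. By \eqref{funct}, $a\neq0$.

Write $H^{\ot2}=N\oplus N'$ as Hodge structures, where $N$ is the space of
rational classes of type $(1,1)$. The map $j^*:H\to H^1(S)$ is injective. Its
cokernel $M$ has weights $1$ and $2$, and $\Gr^W_2M$ is a sum of copies of
$\Q(-1)$. Since $N'$ contains no nonzero Hodge class, the first term of the
exact sequence
$$
\Hom_{\MHS}(\Q(0),M\ot N'(2))\lra J(H\ot N')\lra J(H^1(S)\ot N')
$$
is zero. So if the lemma fails, then $a\in J(H\ot N)$.

Let $V_i\subset H^{\ot3}$ be the Hodge substructure with $H$ in the $i$-th
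position and $N$ in the other two. The permutations of $C^3$ fix $\Delta_O$ and
permute the $V_i$ transitively. Hence $a\in J(V_i)$ for all $i$, and
\eqref{carl} gives $a\in J(V_1\cap V_2\cap V_3)$.

Now $H_\C^{\ot3}$ is the direct sum of the eight spaces
$H^{t_1}\ot H^{t_2}\ot H^{t_3}$ with $t_i\in\{(1,0),(0,1)\}$. An element of
$V_1\cap V_2\cap V_3$ can have a nonzero component only where $t_2\neq t_3$,
$t_1\neq t_3$ and $t_1\neq t_2$. As there are only two types, this never
happens. So $V_1\cap V_2\cap V_3=0$ and $a=0$, a contradiction.
\end{proof}

\begin{rem}
A transposition of $C^3$ acts on $H^{\ot3}\subset H^3(C^3)$ as {\it minus} the
exchange of two tensor factors, so $a\in J(\bigwedge^3H)$. Its projection to
$J(H\ot\mathrm{Sym}^2H)$, which is used in the proof of Lemma 4.4 of the 1999
preprint \cite{A2}, is therefore zero. The argument above does not depend on
this sign.
\end{rem}

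\section{From the Beilinson conjecture to the Bloch conjecture}
\subsection{}
We use only the following case of the Beilinson conjecture. It is part (1) of
\cite{A2} Conjecture 5.1 for $r=2$.

\begin{conj}[Beilinson]\label{Beilinson}
For every nonsingular projective variety $Y$ over $\Qb$, the map
$\rho:\CH^2(Y)_{\hom}\to J^2(Y)$ is injective.
\end{conj}

\begin{thm}\label{main}
Conjecture~$\ref{Beilinson}$ implies Conjecture~$\ref{Bloch}$.
\end{thm}

The proof uses the following lemma twice.

\begin{lem}[cf.\ \cite{V1} Lemma 1.1]\label{ext}
Let $W$ be a nonsingular projective variety over $k=\Qb$ or $\C$, and let
$U\subset W$ be a dense open subset. Then the restriction map
$\CH^2(W)_{\hom}\to\CH^2(U)_{\hom}$ is surjective.
\end{lem}

\begin{proof}
Extend a given element of $\CH^2(U)_{\hom}$ to $\alpha\in\CH^2(W)$. Let
$j_i:D_i\to W$ be projective resolutions of the irreducible components of
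$W\setminus U$, of codimensions $c_i\geq1$. By Deligne (\cite{De} Corollaire
8.2.8), the sequence
$$
\bigoplus_iH^{4-2c_i}(D_i)(-c_i)\xrightarrow{\ \sum j_{i*}\ }H^4(W)\lra H^4(U)
$$
is exact. By semisimplicity, $[\alpha]=\sum j_{i*}b_i$ for Hodge classes $b_i$.
These have degree $0$ or $2$, so they are classes of cycles $\beta_i$ by the
Lefschetz $(1,1)$ theorem. We may take $\beta_i$ over $k$, since
$\mathrm{NS}(D_i)=\mathrm{NS}(D_{i,\C})$. Then $\alpha-\sum j_{i*}\beta_i$ is a
homologically trivial extension.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $X$ be a nonsingular projective complex surface with $p_g=0$, and let
$z\in T(X)$. We show that $z=0$ in three steps.

\medskip
\noindent{\bf Step 1.} {\it There is $\Gamma\in\CH^2(X\times X)_{\hom}$ with
$\Gamma_*z=z$.}

Since $p_g=0$, the space $H^2(X)$ is spanned by divisor classes, and hence by the
classes of finitely many nonsingular very ample curves $C_i$. Their complement
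$V$ is an affine surface, so $H^n(V)=0$ for $n>2$. Thus $H^n(X)\to H^n(V)$ is
zero for all $n\geq2$. By the K\"unneth formula, the diagonal $\Delta_X$ is
homologically trivial on $V\times V$. By Lemma~\ref{ext} and the localization
sequence for Chow groups, there is $\Gamma\in\CH^2(X\times X)_{\hom}$ such that
$\Delta_X-\Gamma$ is a linear combination of divisors on the threefolds
$C_i\times X$ and $X\times C_i$.

A divisor on $C_i\times X$ acts on $z$ through $\CH^2(C_i)=0$. A divisor on
$X\times C_i$ acts through the map $\CH_0(X)\to\CH_0(C_i)$ induced by a morphism
$X\to\mathrm{Pic}(C_i)$, and this map kills $T(X)$ by the universal property of
the Albanese variety. Therefore $\Gamma_*z=z$.

\medskip
Choose a smooth finitely generated $\Qb$-subalgebra $R\subset\C$, a smooth
projective morphism $\cX\to S=\Spec R$, and cycles $Z\in\CH^2(\cX)$ and
$G\in\CH^2(\cX\times_S\cX)$, which give $X$, $z$ and $\Gamma$ under the base
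change $\Spec\C\to S$. This base change is flat, so it commutes with proper
push-forward of cycles, as well as with pull-back and intersection. Put
$n=2\dim S+1$.

\medskip
\noindent{\bf Step 2.} {\it The $n$-fold composite $\Gamma^{\circ n}$ is the base
change of a cycle $G_n\in\CH^2(\cX\times_S\cX)_{\hom}$.}

Let $\cX^{n+1}$ be the fiber power over $S$, with factors numbered $0,\dots,n$,
and put
$$
G_n=p_{0,n*}\bigl(p_{0,1}^*G\cdot p_{1,2}^*G\cdots p_{n-1,n}^*G\bigr).
$$
Its base change is $\Gamma^{\circ n}$. The class of $G$ vanishes on one fiber
over the connected manifold $S(\C)$, namely $X\times X$, and hence on all
fibers. So the class of each of the $n$ factors lies in the first step $L^1$ of
the Leray filtration on $H^*(\cX^{n+1})$ for the map to $S(\C)$. This filtration
is multiplicative, and $L^n=0$ because $n$ exceeds the real dimension of
$S(\C)$. Hence the product is homologically trivial, and so is $G_n$.

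\medskip
\noindent{\bf Step 3.} {\it Conjecture~$\ref{Beilinson}$ gives
$(\Gamma_*)^{2n}z=0$.}

Let $Y$ be a nonsingular projective compactification of $\cX$ over $\Qb$. By
resolving the closure of $\cX\times_S\cX$ in $Y\times Y$, we get a nonsingular
projective compactification $W$ of $\cX\times_S\cX$, with morphisms
$p,q:W\to Y$ extending the two projections. By Lemma~\ref{ext}, $G_n$ extends to
a cycle $\overline G\in\CH^2(W)_{\hom}$. Consider
$$
\Phi:\CH^2(Y)\lra\CH^2(Y),\qquad\Phi(\alpha)=q_*(\overline G\cdot p^*\alpha).
$$
This is the action of the homologically trivial correspondence
$(p,q)_*\overline G$. So $\Phi(\alpha)$ is homologically trivial for every
$\alpha$, and then $\rho(\Phi(\Phi(\alpha)))=0$ by \eqref{funct}.
Conjecture~\ref{Beilinson} for $Y$ now gives $\Phi^2=0$.

The second projection $\cX\times_S\cX\to\cX$ is proper. Hence the dense open
subset $\cX\times_S\cX$ of $q^{-1}(\cX)$ is also closed, and the two are equal.
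Restricting to $\cX$ and then changing the base to $\C$, we obtain
$$
\Phi(\alpha)|_X=(\Gamma_*)^n(\alpha|_X).
$$
Let $\alpha$ be any extension of $Z$ to $Y$. Then, by Step 1,
$$
z=(\Gamma_*)^{2n}z=\Phi^2(\alpha)|_X=0.
$$
This proves Theorem~\ref{main}.\qed

\begin{rem}
Conjecture~\ref{Beilinson} served only to show that $\Phi$ is nilpotent. This
also holds if the Chow motive of $Y$ is finite-dimensional, since homologically
trivial endomorphisms of such a motive are nilpotent (\cite{Ki} \S7). So the same
proof deduces the Bloch conjecture over $\C$ from Kimura's conjecture over $\Qb$.
\end{rem}

\end{document}
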